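\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\Ql}{\overline{\mathbf Q}_\ell}
\newcommand{\PP}{\mathbf P}
\newcommand{\ms}{\mathscr}
\renewcommand{\H}{\operatorname{H}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Ext}{Ext}
\newcommand{\red}{\mathrm{red}}

\newtheorem{lem}{Lemma}[subsection]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem*{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lem]{Remark}

\title{$\delta$-regularity of Lagrangian fibrations in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ng\^o showed that Lagrangian fibrations in characteristic zero are $\delta$-regular: the fibers which lose $\delta$ dimensions of their abelian part occur in codimension at least $\delta$. We prove this inequality in every positive characteristic, for fibrations on any non-supersingular reduction of a hyperk\"ahler variety. We also show that it fails for certain supersingular reductions in every odd characteristic. The proof replaces the symplectic form by a transcendental $\ell$-adic class, and the non-degeneracy of the form by the hard Lefschetz property of that class.
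\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Much of what is known about the singular fibers of an integrable system (\cite{ngo}, \cite{arinkin-fedorov}, \cite{dcrs}) rests on an inequality which Ng\^o calls \emph{$\delta$-regularity}. If $X\to B$ is a Lagrangian fibration and $V\subset B$ is a subvariety, it says that the abelian part of the general fiber over $V$ has dimension at least $\dim V$. In characteristic zero this follows from the non-degeneracy of the symplectic form and generic smoothness \cite{ngo-abelian}. In characteristic $p$ that argument breaks down, because the singularities of the fibers may move inseparably over $V$. This paper answers the question of whether the inequality survives for the projective integrable systems which come from hyperk\"ahler varieties.

For a proper scheme $F$ over an algebraically closed field, write $a(F)$ for the dimension of the largest abelian quotient of $\Pic^0(F)_{\red}$. Call a smooth projective variety \emph{supersingular} if all slopes of its second crystalline cohomology are equal to $1$. We prove the following (see \ref{T:main} and \ref{P:counterexample} for sharper statements).

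\begin{theorem}
Let $X$ be a smooth projective variety of dimension $2n$ over an algebraically closed field of characteristic $p>0$, which is the reduction of a hyperk\"ahler variety. Let $f:X\to B$ be a surjective morphism to a normal projective variety of dimension $n$. Let $V\subset B$ be a subvariety over which the geometric generic fiber $F$ has dimension $n$. If $X$ is not supersingular, then
$$\codim V\geq n-a(F).$$
For every odd $p$ there are supersingular $X$ for which this inequality fails.
\end{theorem}

There is no restriction on $p$, on $n$, on the deformation type of $X$, or on the singularities of $F$, which may be nowhere reduced. No group action is needed. When a group scheme does act with open orbits, we recover $\delta$-regularity in Ng\^o's original form (\ref{C:ngo}).

The earlier results in positive characteristic that we know concern systems described by families of curves, for which $\delta$-regularity is a form of Severi's inequality. Ng\^o proved it for Hitchin fibrations when the degree of the twisting divisor is large compared with $\delta$ \cite[\S5.7]{ngo}. Chaudouard gives it for spectral curves when $p$ is large compared with their arithmetic genus \cite[\S2.2]{chaudouard}. Severi's inequality was proved for toric surfaces by Tyomkin \cite{tyomkin}, and for curves with mild singularities on K3 surfaces by Chen, Gounelas and Liedtke \cite[\S2]{cgl}. These methods do not apply to a general Lagrangian fibration, which comes with no curves. See the introduction to \cite{dcffm} for a recent discussion of the problem.

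Several of our ideas have well-known sources. Mumford used $2$-forms to bound dimensions \cite{mumford}. Shioda \cite{shioda74} and Bloch \cite{bloch} used transcendental $\ell$-adic classes in their place in characteristic $p$. That the fibers are isotropic for cohomological reasons is, over $\mathbf C$, Matsushita's observation \cite{matsushita}. The additional point here is that the hard Lefschetz property of non-isotropic classes, due to Verbitsky \cite{verbitsky} and Looijenga--Lunts \cite{looijenga-lunts}, gives the same bounds as symplectic linear algebra, and that these bounds are unaffected by inseparable maps.

We use the projectivity of $X$ in an essential way, so we prove nothing about Hitchin fibrations. We also do not determine which fibrations on supersingular varieties are $\delta$-regular.

\subsection{The plan of the proof}

There are three steps. In section \ref{S:transcendental} we find a class $\tau\in\H^2(X)$ which has degree zero on all curves and satisfies hard Lefschetz. We show that if the restriction of $\tau$ to a subvariety of dimension $n+d$ is generically pulled back from a variety $I$, then $\dim I\geq 2d$. In section \ref{S:fibers} we show that $\tau$ vanishes on the $n$-dimensional fibers of $f$, singular or not. In section \ref{S:regularity} we deduce from the Leray spectral sequence that over $V$ the class $\tau$ is pulled back from an abelian scheme of relative dimension at most $a(F)$. The first step then gives $2\dim V\leq\dim V+a(F)$.

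\section{Transcendental classes}\label{S:transcendental}

In this section we set up the substitute for the symplectic form.

\subsection{Definitions}

Fix an algebraically closed field $k$ of characteristic $p>0$ and a prime $\ell\neq p$. Varieties are integral. We write $\H^i(Z)$ for $\H^i_{\text{\'et}}(Z,\Ql)$ and suppress Tate twists unless a Frobenius is acting. We will use three standard results.

\begin{enumerate}
\item[(A)] Every projective variety is the image of a generically finite morphism from a smooth projective variety \cite{dejong}. We call such a morphism a \emph{smooth alteration}.
\item[(B)] If $g:W\to S$ is a morphism of projective varieties with $W$ smooth, then $Rg_*\Ql$ is a direct sum of shifts of intersection complexes of irreducible local systems on smooth locally closed subvarieties of $S$ \cite{bbd}.
\item[(C)] Let $F$ be a closed subscheme of a smooth projective variety $X$, and let $F'\to F$ be a surjection from a finite disjoint union of smooth projective varieties. Then a class in $\H^i(X)$ which vanishes on $F'$ vanishes on $F$.
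\end{enumerate}

Both (B) and (C) reduce to the case of $\overline{\mathbf F}_p$ by spreading out. Statement (C) is the $\ell$-adic form of \cite[8.2.7]{hodge3}. It holds because $\H^i(X)$ is pure of weight $i$, while the kernel of $\H^i(F)\to\H^i(F')$ has weights less than $i$.

\begin{defn}
Let $Z$ be a smooth projective variety of dimension $m$. A class $\tau\in\H^2(Z)$ is \emph{transcendental} if it has degree zero on every curve in $Z$. It is a \emph{Lefschetz class} if multiplication by $\tau^i$ is an isomorphism $\H^{m-i}(Z)\to\H^{m+i}(Z)$ for all $i\geq0$.
\end{defn}

Pullbacks of transcendental classes are clearly transcendental.

\begin{lem}\label{L:vanishing}
Let $\tau$ be a transcendental class on a smooth projective variety $Z$. If $\tau$ is a linear combination of divisor classes, then $\tau=0$. In particular, if $\tau$ vanishes on a dense open subset, then $\tau=0$.
\end{lem}
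\begin{proof}
Numerical and algebraic equivalence of divisors agree up to torsion. Hence a basis of the N\'eron--Severi group modulo torsion gives linearly independent functionals on curves, and they remain independent over $\Ql$. This proves the first statement. The second follows because the kernel of restriction to a dense open subset is spanned by the classes of the divisors in its complement.
\end{proof}

\subsection{Descent and a dimension bound}

Like regular differential forms, transcendental classes descend as soon as they do so generically.

\begin{lem}\label{L:descent}
Let $v:Z\to I$ be a surjective morphism of smooth projective varieties, and let $\tau\in\H^2(Z)$ be transcendental. Suppose there are dense open subsets $I^\circ\subset I$ and $Z^\circ\subset v^{-1}(I^\circ)$ and a class $\sigma^\circ\in\H^2(I^\circ)$ such that $\tau=v^*\sigma^\circ$ on $Z^\circ$. Then $\tau=v^*\sigma$ for a transcendental class $\sigma\in\H^2(I)$.
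\end{lem}
\begin{proof}
Choose a closed point of the generic fiber of $Z^\circ\to I$, and let $M$ be a smooth alteration of its closure in $Z$. The map $m:M\to I$ is generically finite, say of degree $d$. Put
$$\sigma=d^{-1}m_*(\tau|_M).$$
For a curve $\Gamma\subset I$ we have
$$\int_I\sigma\cdot[\Gamma]=d^{-1}\int_M\tau|_M\cdot m^*[\Gamma]=0,$$
since $m^*[\Gamma]$ is the class of an algebraic $1$-cycle. Thus $\sigma$ is transcendental.

The points of $M$ which do not map to $Z^\circ$ form a closed set of dimension less than $\dim I$. Remove its image from $I^\circ$ and shrink $Z^\circ$ accordingly. Then $\tau|_M=m^*\sigma^\circ$ on $m^{-1}(I^\circ)$, so $\sigma|_{I^\circ}=\sigma^\circ$ by the projection formula. The transcendental class $\tau-v^*\sigma$ now vanishes on $Z^\circ$, and it is zero by \ref{L:vanishing}.
\end{proof}

On a subvariety of dimension $n+d$ in a symplectic variety of dimension $2n$, the symplectic form has rank at least $2d$. The next statement is our replacement for this fact.

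\begin{prop}\label{P:bound}
Let $X$ be a smooth projective variety of dimension $2n$ with a transcendental Lefschetz class $\tau$. Let $u:Z\to X$ and $v:Z\to I$ be morphisms of varieties, with $u$ generically finite onto its image. If $u^*\tau\in v^*\H^2(I)$, then
$$\dim v(Z)\geq 2(\dim Z-n).$$
\end{prop}
\begin{proof}
We may assume that $d=\dim Z-n$ is positive, that $Z$ and $I$ are affine, and that $v$ is dominant. Let $I'$ be a smooth alteration of a projective closure of $I$. Choose a component of $Z\times_II'$ which dominates $Z$, compactify it projectively so that its maps to $X$ and $I'$ extend, and take a smooth alteration $Z'$. We obtain morphisms $u':Z'\to X$ and $v':Z'\to I'$, where $v'$ is surjective and $u'$ is generically finite onto the closure $W$ of $u(Z)$.

By \ref{L:descent}, the class $u'^*\tau$ is pulled back from $I'$. Hence $u'^*\tau^j=0$ for $j>\dim I$. Pushing forward and dividing by the degree of $u'$ gives
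$$\tau^j\cdot[W]=0\qquad\text{for }j>\dim I.$$
On the other hand, $[W]\in\H^{2n-2d}(X)$ is non-zero, as $W$ has positive degree. Since $\tau$ is a Lefschetz class, $\tau^{2d}\cdot[W]\neq0$. Therefore $2d\leq\dim I$.
\end{proof}

\subsection{Varieties of hyperk\"ahler type}

Only the cohomology ring of a lift of $X$ will matter to us.

\begin{defn}
A smooth projective variety $X$ over $k$ is \emph{of hyperk\"ahler type} if the graded algebra $\H^*(X)$ is isomorphic to $\H^*(M,\mathbf Q)\otimes\Ql$ for a compact irreducible hyperk\"ahler manifold $M$.
\end{defn}

By smooth and proper base change, every smooth projective reduction of a hyperk\"ahler variety is of hyperk\"ahler type. If $X$ is of hyperk\"ahler type and has dimension $2n$, then $\H^2(X)$ carries a non-degenerate quadratic form $q$ with the following properties.

\begin{enumerate}
\item[(H1)] There is a constant $c\neq0$ with $\int_Xx^{2n}=c\,q(x)^n$ for all $x$ \cite{fujiki}.
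\item[(H2)] If $q(x)=0$, then $x^{n+1}=0$ (\cite{verbitsky}, \cite{bogomolov}).
\item[(H3)] If $q(x)\neq0$, then $x$ is a Lefschetz class (\cite{verbitsky}, \cite{looijenga-lunts}).
\end{enumerate}

These hold for $\H^*(M,\mathbf C)$, and we transport them along an isomorphism $\mathbf C\cong\Ql$. Note that (H3) holds for all complex classes: the complex spin group of $q$ acts on $\H^*(M,\mathbf C)$ by graded algebra automorphisms, and it carries any non-isotropic line to the line of a K\"ahler class.

\begin{prop}\label{P:existence}
If $X$ is of hyperk\"ahler type and is not supersingular, then it carries a transcendental Lefschetz class.
\end{prop}
\begin{proof}
Spread $X$ out to a smooth projective family over an integral scheme $S$ of finite type over $\mathbf F_p$ whose function field lies in $k$. The Newton polygon of the second crystalline cohomology is constant on a dense open subset of $S$ \cite{crew}. Let $X_0$ be the geometric fiber at a closed point of this subset. Specialization gives an isomorphism of algebras $\H^*(X)\cong\H^*(X_0)$ which takes classes of curves to classes of $1$-cycles. It is therefore enough to treat $X_0$.

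Let $\phi$ be the Frobenius, acting on the algebra $\bigoplus\H^{2i}(X_0)(i)$. Its characteristic polynomials on $\ell$-adic and crystalline cohomology agree \cite{katz-messing}. As $X_0$ is not supersingular, some eigenvalue on $\H^2(X_0)(1)$ is not a root of unity. Let $T\neq0$ be the sum of the generalized eigenspaces for all such eigenvalues, and let $T'$ be the sum of the others.

Since $\phi$ is trivial in top degree, (H1) shows that $q\circ\phi$ is $q$ times a root of unity. Hence $T$ and $T'$ are orthogonal, and $q|_T$ is non-degenerate. Choose $\tau\in T$ with $q(\tau)\neq0$. By (H3) it is a Lefschetz class.

Any curve in $X_0$ is defined over a finite field, so taking the degree on it is a linear form invariant under some power $\phi^r$. As $\phi^r-1$ is invertible on $T$, this form vanishes on $T$. Thus $\tau$ is transcendental.
\end{proof}

\begin{lem}\label{L:relation}
Let $X$ be of hyperk\"ahler type and of dimension $2n$, and let $f:X\to B$ be a surjective morphism to a projective variety of dimension $n$. Let $\eta$ be the pullback of an ample class. Then $\eta^n\tau=0$ for every transcendental class $\tau$.
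\end{lem}
\begin{proof}
If $h$ is ample, then $h^{2n-1}$ is the class of a $1$-cycle. Differentiating (H1) gives
$$0=\int_Xh^{2n-1}\tau=c\,q(h)^{n-1}q(h,\tau).$$
Since $q(h)\neq0$, we get $q(h,\tau)=0$. Every divisor class is a difference of ample classes, so $q(\eta,\tau)=0$. Also $q(\eta)=0$, because $\eta^{2n}=0$.

Thus $\tau$ is tangent to the cone $\{q=0\}$ at its smooth point $\eta$. By (H2) the map $x\mapsto x^{n+1}$ vanishes on this cone. So does its derivative at $\eta$ in the direction $\tau$, which is $(n+1)\eta^n\tau$.
\end{proof}

\section{Restriction to the fibers}\label{S:fibers}

Throughout this section, $X$ is a smooth projective variety of dimension $2n$, and $f:X\to B$ is a surjective morphism to a normal projective variety of dimension $n$. We write $\eta$ for the pullback of an ample class, and we fix a transcendental class $\tau$ with $\eta^n\tau=0$. Every component of every fiber has dimension at least $n$. Let $B_1\subset B$ be the dense open set over which the fibers have dimension exactly $n$.

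\subsection{The vanishing statement}

The following says that the fibers are isotropic for $\tau$.

\begin{prop}\label{P:isotropic}
For every closed point $b\in B_1$, the restriction of $\tau$ to $\H^2(X_b)$ is zero.
\end{prop}

\subsection{The general fiber}

The general fiber of $f$ need not be smooth, but its cohomology still satisfies Poincar\'e duality.

\begin{lem}\label{L:general fiber}
There is a dense open set $B^\circ\subset B_1$ such that $\tau$ vanishes on $X_b$ for all closed points $b\in B^\circ$.
\end{lem}
\begin{proof}
By (B) there is a smooth dense open set $B^\circ\subset B_1$ on which the sheaves $R^i=R^if_*\Ql$ are lisse and semisimple, and which meets no proper support of a summand of $Rf_*\Ql$. Each constant summand of $R^i$ of rank one comes from a shifted copy of the intersection complex of $B$. That complex receives a map from the constant sheaf which is an isomorphism over $B^\circ$. Hence $\H^i(X)\to\H^0(B^\circ,R^i)$ is surjective.

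Both $B^\circ$ and $f^{-1}(B^\circ)$ are smooth. Verdier duality therefore shows that cup product and trace give a perfect pairing
$$R^2\times R^{2n-2}\to\Ql$$
on $B^\circ$. By semisimplicity, it remains perfect on global sections.

For $x\in\H^{2n-2}(X)$, the pairing of the sections defined by $\tau$ and $x$ is $\int_X\tau\cdot x\cdot f^*[b]$, where $b\in B^\circ$ is any closed point. This is zero, because $f^*[b]$ is a rational multiple of $\eta^n$. So $\tau$ defines the zero section of $R^2$.
\end{proof}

\subsection{Special fibers}

We now specialize along a curve in the base.

\begin{lem}\label{L:curve}
Let $g:W\to C$ be a surjective morphism from a smooth projective variety to a smooth projective curve. Suppose that $\theta\in\H^2(W)$ vanishes on the general closed fiber. Then on every closed fiber $W_c$, the class $\theta$ agrees with a linear combination of divisor classes of $W$.
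\end{lem}
\begin{proof}
By (B) we can write
$$K:=Rg_*\Ql=K'\oplus\bigoplus_rj_*L^r[-r].$$
Here $j$ is the inclusion of a dense open subset of $C$, the $L^r$ are lisse, and $K'$ has finite support. Let $i$ be the inclusion of $c$. The restriction of $\theta$ to the fiber lies in
$$\H^2(W_c)=\H^2(i^*K')\oplus(j_*L^2)_c.$$
Its second component is the germ of a global section of $j_*L^2$ which vanishes generically, so it is zero. Since $i^!K'=i^*K'$, the restriction of $\theta$ therefore comes from
$$\H^2(i^!K)=\H^2_{W_c}(W).$$
This group is spanned by the classes of the components of $W_c$.
\end{proof}

\begin{proof}[Proof of \ref{P:isotropic}]
Let $Y$ be an irreducible component of $X_b$. Choose a smooth projective curve $C$, a point $c\in C$, and a morphism $C\to B$ which sends $c$ to $b$ and whose image meets $B^\circ$.

Over $B_1$ the morphism $f$ is equidimensional with normal target, so it is universally open \cite[14.4.4]{ega}. Hence no irreducible component of $X\times_BC$ lies in the fiber over $c$. Take a component containing $Y$ and let $W$ be a smooth alteration of it. Then $W\to C$ is surjective, and some component of $W_c$ maps onto $Y$. Let $Y'$ be a smooth alteration of that component.

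By \ref{L:general fiber}, we can apply \ref{L:curve} to the pullback of $\tau$ to $W$. Thus the pullback of $\tau$ to $Y'$ is a linear combination of divisor classes. It is also transcendental, so it vanishes by \ref{L:vanishing}. As $Y$ runs through the components of $X_b$, the varieties $Y'$ cover $X_b$, and (C) finishes the proof.
\end{proof}

\section{$\delta$-regularity}\label{S:regularity}

We now combine the vanishing on fibers with the dimension bound.

\subsection{The Albanese map of a component}\label{S:albanese}

Let $F$ be a projective scheme over an algebraically closed field of characteristic $p$. Let $Y$ be an irreducible component of $F_{\red}$, with normalization $Y^\nu$. The group $\Pic^0(Y^\nu)_{\red}$ is an abelian variety, dual to the Albanese variety of $Y^\nu$ (see \cite{kleiman}). The image of $\Pic^0(F)_{\red}$ in it is an abelian subvariety. Let $A_Y$ be the dual of this image, and let
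$$\alpha_Y:Y^\nu\to A_Y$$
be the Albanese morphism followed by the resulting surjection onto $A_Y$. It is well defined up to translation. By construction,
$$\dim\alpha_Y(Y^\nu)\leq\dim A_Y\leq a(F).$$

\begin{lem}\label{L:H1}
Let $Y'\to Y^\nu$ be a smooth alteration. Then $\H^1(A_Y)\to\H^1(Y')$ is injective, and its image contains the image of $\H^1(F)$.
\end{lem}
\begin{proof}
The Albanese variety of $Y'$ surjects onto $A_Y$, which gives injectivity. For any projective scheme $Z$, the Kummer sequence identifies $\H^1(Z)(1)$ with the Tate module of $\Pic^0(Z)$ tensored with $\Ql$, functorially in $Z$. The second claim follows because $\Pic^0(F)_{\red}$ and $\Pic^0(A_Y)$ have the same image in $\Pic^0(Y^\nu)$.
\end{proof}

\subsection{Proof of the inequality}

\begin{thm}\label{T:main}
Let $X$ be a variety of hyperk\"ahler type of dimension $2n$ which is not supersingular. Let $f:X\to B$ be a surjective morphism to a normal projective variety of dimension $n$. Let $V\subset B$ be a subvariety, and suppose that the fiber $F$ of $f$ over a geometric generic point of $V$ has dimension $n$. Then for every irreducible component $Y$ of $F$,
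$$\dim V\leq\dim\alpha_Y(Y^\nu)\leq a(F).$$
\end{thm}
\begin{proof}
By \ref{P:existence} there is a transcendental Lefschetz class $\tau$ on $X$. By \ref{L:relation} and \ref{P:isotropic}, it vanishes on every closed fiber of $f$ of dimension $n$.

Choose a smooth alteration $Y'\to Y^\nu$. The varieties $Y'$ and $A_Y$ and the morphisms $Y'\to F$ and $Y'\to A_Y$ are defined over a finite extension of $k(V)$, which may be inseparable. Spreading out, we get a smooth variety $U$, a dominant generically finite morphism $U\to V$, and morphisms of $U$-schemes
$$X_U\longleftarrow\ms Y\stackrel{\alpha}{\longrightarrow}\ms A.$$
Here $f_U:X_U\to U$ is the base change of $f$, the morphism $g:\ms Y\to U$ is smooth and projective with connected fibers, and $\pi:\ms A\to U$ is an abelian scheme. After shrinking $U$, the fibers of $f_U$ have dimension $n$, and all higher direct images of $\Ql$ under $f_U$, $g$ and $\pi$ are lisse. Applying \ref{L:H1} to the geometric generic stalks, we see that pullback factors as
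\begin{equation}\label{E:factor}
R^1f_{U*}\Ql\longrightarrow R^1\pi_*\Ql\stackrel{\alpha^*}{\longrightarrow}R^1g_*\Ql.
\end{equation}

For a proper morphism $h:W\to U$, let $L(W)$ be the kernel of $\H^2(W)\to\H^0(U,R^2h_*\Ql)$. The Leray spectral sequence gives an exact sequence
$$\H^2(U,h_*\Ql)\to L(W)\to\H^1(U,R^1h_*\Ql)\to\H^3(U,h_*\Ql),$$
functorial in $W$. For $W=\ms A$ the last arrow is zero, because $\pi_*\Ql=\Ql$ and $\pi$ has a section.

Since $\tau$ vanishes on the closed fibers of $f_U$, its pullback to $X_U$ lies in $L(X_U)$. Hence its pullback $\tau_{\ms Y}$ lies in $L(\ms Y)$. By \eqref{E:factor}, the image of $\tau_{\ms Y}$ in $\H^1(U,R^1g_*\Ql)$ comes from $\H^1(U,R^1\pi_*\Ql)$, and therefore from a class $\sigma\in L(\ms A)$. The difference $\tau_{\ms Y}-\alpha^*\sigma$ comes from $\H^2(U,g_*\Ql)=\H^2(U)$, so it too is pulled back from $\ms A$. We conclude that
$$\tau_{\ms Y}\in\alpha^*\H^2(\ms A).$$

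The variety $\ms Y$ has dimension $n+\dim V$, and $\ms Y\to X$ is generically finite onto its image. By \ref{P:bound},
$$2\dim V\leq\dim\alpha(\ms Y)=\dim V+\dim\alpha_Y(Y^\nu).$$
This is the first inequality. The second was noted in section \ref{S:albanese}.
\end{proof}

\begin{remark}
The proof applies to any smooth projective $X$ of dimension $2n$ which has a transcendental Lefschetz class $\tau$ with $\eta^n\tau=0$. It does not require $X$ to carry a symplectic form.
\end{remark}

\subsection{Some consequences}

In this subsection $X$ is of hyperk\"ahler type, has dimension $2n$, and is not supersingular.

\begin{cor}\label{C:ngo}
Let $f:X\to B$ be as in \ref{T:main}, with all fibers of dimension $n$. Let $P\to B$ be a smooth commutative group scheme with connected fibers of dimension $n$, acting on $X$ over $B$. Suppose that every geometric fiber of $f$ contains an orbit of dimension $n$. For $b\in B$, let $\delta(b)$ be the dimension of the largest connected affine subgroup of the geometric fiber of $P$ at $b$. Then every subvariety $V\subset B$, with generic point $v$, satisfies
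$$\codim V\geq\delta(v).$$
\end{cor}
\begin{proof}
Let $Y$ be the closure of an $n$-dimensional orbit in the geometric fiber $X_{\bar v}$. The orbit map lifts to a dominant morphism $P_{\bar v}\to Y^\nu$. Every morphism from a smooth connected affine group to an abelian variety is constant. So the composite $P_{\bar v}\to A_Y$ is constant on the cosets of a subgroup of dimension $\delta(v)$. Thus $\dim\alpha_Y(Y^\nu)\leq n-\delta(v)$, and \ref{T:main} applies.
\end{proof}

This is the $\delta$-regularity hypothesis in Ng\^o's support theorem for weak abelian fibrations \cite[\S7]{ngo}. Already the case $V=B$ of \ref{T:main} has content: it rules out the higher-dimensional analogues of quasi-elliptic fibrations.

\begin{cor}
Let $f:X\to B$ be as in \ref{T:main}. The normalization of each component of the geometric generic fiber has a morphism to an abelian variety which is generically finite onto its image. \qed
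\end{cor}

The same method bounds the subvarieties swept out by rational ones. Over $\mathbf C$, bounds of this kind are proved with the symplectic form (\cite{kaledin}, \cite{voisin}).

\begin{cor}
Let $W\subset X$ be a subvariety. Suppose there are a variety $T$ and a dominant generically finite rational map $\PP^r\times T\dashrightarrow W$. Then $\codim W\geq r$.
\end{cor}
\begin{proof}
We may assume that $T$ is smooth and projective. Let $Z$ be a smooth alteration of the graph of the rational map, and let $\tau$ be a transcendental Lefschetz class on $X$. By \ref{L:descent}, the pullback of $\tau$ to $Z$ comes from a transcendental class on $\PP^r\times T$. Such a class has degree zero on lines, so it comes from $T$. Now \ref{P:bound} gives $\dim W-r\geq2(\dim W-n)$.
\end{proof}

\subsection{Supersingular counterexamples}

Finally, we show that the hypothesis on the slopes cannot be dropped. The examples come from Shioda's unirational K3 surfaces.

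\begin{prop}\label{P:counterexample}
Let $p$ be odd and let $d\geq2$. For some $n$ there exist a smooth projective reduction $X$ of a hyperk\"ahler variety of dimension $2n$, a surjective morphism $f:X\to\PP^n$, and a subvariety $V\subset\PP^n$ of dimension at least $d$, such that the geometric generic fiber $F$ over $V$ has dimension $n$ and $a(F)=0$.
\end{prop}
\begin{proof}
Let $S$ be a supersingular Kummer surface over $k$. By \cite{shioda77} there is a dominant rational map $\mathbf A^2\dashrightarrow S$. Any $d$ general points of $\mathbf A^2$ lie on the graph of a polynomial of degree less than $d$. Hence any $d$ general points of $S$ lie on an integral rational curve of bounded degree. These curves belong to finitely many linear systems. So some linear system $|L|$ contains a subvariety $V$ of dimension at least $d$ whose geometric generic member $\Gamma$ is integral and rational. We have $|L|=\PP^n$, where $n\geq d$ is the arithmetic genus of $\Gamma$.

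Fix an ample line bundle $H$. Let $X$ be the moduli space of $H$-semistable pure one-dimensional sheaves on $S$ with determinant $L$ and Euler characteristic $1$. All of these sheaves are stable. The triple $(S,H,L)$ lifts to a discrete valuation ring $R$ of characteristic zero \cite[Appendix A]{lieblich-olsson}, and $X$ is the special fiber of a projective relative moduli space over $R$ \cite{langer}. This space is smooth over $R$. Indeed, for a stable sheaf $E$ the trace $\Ext^2(E,E)\to\H^2(S,\ms O_S)$ is an isomorphism, and it takes the obstruction to deforming $E$ to the obstruction to deforming $L$ \cite[\S4.5]{huybrechts-lehn}. The geometric generic fiber is a hyperk\"ahler variety of dimension $2n$ (\cite{yoshioka}, \cite{perego-rapagnetta}).

Let $f:X\to|L|$ send a sheaf to its Fitting support. The fiber over an integral curve parametrizes the torsion-free sheaves of rank one and Euler characteristic $1$ on that curve. In particular $f$ is surjective. The fiber $F$ over $\Gamma$ is irreducible of dimension $n$, and the line bundles form a dense orbit of $\Pic^0(\Gamma)$ in it \cite{aik}. As $\Gamma$ is rational, this group is affine. So the normalization $F^\nu$ of $F_{\red}$ has trivial Albanese variety, and $\Pic^0(F^\nu)_{\red}=0$. The kernel of $\Pic(F)\to\Pic(F^\nu)$ is affine \cite[Expos\'e XII]{sga6}. Hence $a(F)=0$.
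\end{proof}

By \ref{T:main}, these varieties $X$ are supersingular. This completes the proof of the theorem stated in the introduction.

\end{document}
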